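\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\C}{{\mathbb C}}
\newcommand{\vph}{\varphi}
\newcommand{\Df}{{\mathfrak D}}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\frj}{{\mathfrak j}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\tG}{{\widetilde G}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{center}
{\Large\bf Short proofs of Rashkovskii's theorems\\[3pt]
on analytic approximation of singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
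Rashkovskii characterized asymptotically analytic, inf-analytic and
sup-analytic maximal weights by means of Green functions, relative types,
residual masses and valuations. We give short proofs of his three theorems.
They rest on an elementary fact: up to a factor close to $1$, Demailly's
approximants eventually lie below any analytic majorant, and so below each
other. We need neither subadditivity of multiplier ideals, nor resolution of
singularities, nor the realization of valuations by tame weights.

\medskip\noindent
{\sl Key words}: plurisubharmonic singularity, Demailly's approximation,
Green function, relative type, divisorial valuation
\end{abstract}

\section{Introduction}

Consider plurisubharmonic ({\it psh}) germs at $0\in\C^n$. We write
$u\preceq v$ if $u\le v+O(1)$ near $0$, and $u\sim v$ if
$u\preceq v\preceq u$. The best understood singularities are the
{\it analytic} ones, $u\sim c\log|F|$ with $c>0$ and $F$ a holomorphic
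mapping. Demailly \cite{D92} attached to every $u$ a sequence of functions
$\Df_ku$ of this kind converging to $u$. One would like to know how much of
the singularity of $u$ can be read off from that sequence.

Rashkovskii \cite{R13} studied this question for {\it maximal weights}
$\psi$, that is, for germs with an isolated pole at $0$ and with
$(dd^c\psi)^n=0$ away from it. To state his results, fix a bounded
hyperconvex domain $D\ni0$. Let $G_\vph$ be the Green function of $D$ with
singularity $\vph$, and let
$$\tau(\vph)=(dd^c\vph)^n(\{0\}),\qquad
\sigma(u,\psi)=\liminf_{z\to0}\frac{u(z)}{\psi(z)}$$
be the residual mass and the relative type; see Section~2 for details.

The weight $\psi$ is {\it asymptotically analytic} if for each
$\epsilon\in(0,1)$ some analytic $\psi_\epsilon$ satisfies
$(1+\epsilon)\psi_\epsilon\preceq\psi\preceq(1-\epsilon)\psi_\epsilon$.

\begin{thmA}[\cite{R13}]
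For a maximal weight $\psi$, these properties are equivalent:
\begin{enumerate}
\item[(i)] $\psi$ is asymptotically analytic;
\item[(ii)] $G_{\Df_k\psi}/G_\psi\to1$ uniformly on $D\setminus\{0\}$;
\item[(iii)] $\sigma(\Df_ku,\psi)\to\sigma(u,\psi)$ for every psh germ $u$.
\end{enumerate}
\end{thmA}

The weight $\psi$ is {\it inf-analytic} if, on some neighborhood $U$ of $0$,
it is a decreasing limit of analytic weights that are maximal on
$U\setminus\{0\}$. It is {\it sup-analytic} if it is an increasing limit of
such weights almost everywhere on $U$.

\begin{thmB}[\cite{R13}]
For a maximal weight $\psi$, these properties are equivalent:
\begin{enumerate}
\item[(i)] $\psi$ is inf-analytic;
\item[(ii)] $G_\psi=\inf_kG_{\Df_k\psi}$;
\item[(iii)] $\tau(\psi)=\sup_k\tau(\Df_k\psi)$;
\item[(iv)] for some countable family of divisorial valuations $\cR_i$ and
some $s_i>0$, every psh germ $u$ satisfies
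$\sigma(u,\psi)=\inf_is_i\cR_i(u)$.
\end{enumerate}
When they hold, $\tau(\Df_k\psi)\to\tau(\psi)$, and
$G_{\Df_k\psi}\to G_\psi$ in $L^n(D)$.
\end{thmB}

In (iii) we have corrected a misprint, $\inf$ for $\sup$, in accordance with
\cite[Prop.~4.3]{R13} and \cite{R16}. (If $\psi=\log|z|$ and $n\ge2$, then
$\Df_1\psi$ is bounded near $0$, so the infimum is $0$.) These properties
are now known to be real restrictions. C.~Li \cite{Li} found maximal weights
violating (iii), and L.~Li and Xia \cite{LX} found maximal weights with zero
Lelong number.

For the third theorem one assumes, as in \cite{R13}, that
$N\log|z|\preceq\psi$ for some $N$. Then the ideals
$\fra_k=\{f\in\cO_0:\sigma(\log|f|,\psi)\ge k\}$ are primary and form a
graded family. Let $\frj_k$ be its asymptotic multiplier ideals. Put
$G_\fra=G_{\log|\fra|}$, where $|\fra|$ is the norm of a finite system of
generators of $\fra$, and
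$$G_{\fra_\bullet}=\bigl(\sup_kk^{-1}G_{\fra_k}\bigr)^*,\qquad
G_{\frj_\bullet}=\inf_kk^{-1}G_{\frj_k}.$$
The star denotes upper semicontinuous regularization.

\begin{thmC}[\cite{R13}]
For a maximal weight $\psi$ as above:
\begin{enumerate}
\item[(i)] $G_{\fra_\bullet}=G_\psi$ exactly when $\psi$ is sup-analytic;
\item[(ii)] $G_{\frj_\bullet}=G_{\fra_\bullet}=G_\psi$ exactly when $\psi$
is sup-analytic and inf-analytic;
\item[(iii)] if $\psi$ is asymptotically analytic, then
$G_{\fra_k}/G_{\frj_k}\to1$ uniformly on $D\setminus\{0\}$.
\end{enumerate}
\end{thmC}

Kim and Rashkovskii \cite{KR} later deduced from a theorem of Boucksom that
sup-analytic weights always satisfy B(iii). We do not use this.

\medskip
The only complete proofs of Theorems A--C that we know are those of
\cite{R13}; the later papers \cite{R16,KR} quote its results. Our arguments
are simpler in the following respects.

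\begin{itemize}
\item Theorem A becomes one cycle of implications with a single estimate,
Lemma~\ref{lem:key}. In \cite{R13}, conditions (ii) and (iii) are treated
separately. The treatment of (ii) uses tameness \cite{BFJ} and the maximality
of analytic singularities, obtained from minimal reductions and King's
formula.

\item The same estimate, with $\Df_m\psi$ as the majorant, shows that the
sequence $G_{\Df_k\psi}$ is asymptotically decreasing. This replaces the
subadditivity theorem \cite{DEL}. It also shows that the whole sequence always
has a pointwise limit $\tG$, a point left open in \cite[\S4.1]{R13}.
Convergence in $L^n$ then follows from dominated convergence, without the
energy inequality of \cite{NP}.

\item To use B(iv), we substitute $u=\tG$ in it. To prove it, we compare
$G_{\max\{u,\psi\}}$ with $\tG$. This removes the representation theorem for
tropically additive functionals \cite[Thm.~4.3]{R06} and the realization of
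divisorial valuations by tame maximal weights \cite[Thm.~5.13]{BFJ}.

\item A normalized blow-up supplies both the valuations in B(iv) and the
maximality of analytic singularities, so Hironaka's theorem is not needed.
\end{itemize}

We take for granted Demailly's approximation theorem, basic pluripotential
theory, the normalized blow-up, and removal of singularities of psh
functions. Nothing from \cite{R13} is assumed. The lemmas of Sections 2--4
are known in substance; we credit them where they appear and prove them all.

Section~2 fixes the notation and the quoted results. Theorems A, B and C are
proved in Sections 3, 4 and 5, respectively.

\section{Preliminaries}

\subsection{Plurisubharmonic singularities}

Psh germs are assumed $\not\equiv-\infty$. A {\it weight} is a psh germ
$\vph$ that is locally bounded off $0$ and has $\vph(0)=-\infty$. Since an
approximant of a weight can be bounded, we also admit bounded germs as
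{\it trivial} weights. They are analytic, with $F\equiv1$.

A psh function $\vph$ is {\it maximal} on an open set $V$ if, for every open
$W\Subset V$ and $u\in\PSH(W)$, the inequality $u\le\vph$ on $\partial W$
implies $u\le\vph$ on $W$. Here and below, boundary values of $u$ are upper
limits. A {\it maximal weight on} $U$ is a nontrivial weight that is psh on
$U$, and is locally bounded and maximal on $U\setminus\{0\}$.

The following standard facts are needed for Theorems B and C only.

\begin{enumerate}
\item[(M1)] (\cite{BT82,BT87}) Let $u,v$ be locally bounded psh functions.
Then $u$ is maximal if and only if $(dd^cu)^n=0$, and
$(dd^c\max\{u,v\})^n=(dd^cu)^n$ on $\{u>v\}$. The operator $(dd^c)^n$ is
continuous along sequences of such functions increasing a.e.\ to $u$.
\item[(M2)] (\cite{D93}) On the class of psh functions in a domain that are
locally bounded off $0$, the operator $(dd^c)^n$ is defined, and it is
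continuous along decreasing sequences with limit in the class. Two such
functions that agree outside a compact set have the same total mass. For
weights, $\vph\preceq\vph'$ implies $\tau(\vph)\ge\tau(\vph')$.
\end{enumerate}

\subsection{Relative types}

We use maximality through a Schwarz lemma; compare \cite[\S3]{R06}.

\begin{lemma}\label{lem:schwarz}
Let $\vph$ be a maximal weight on $U$, let $W\Subset U$ be an open
neighborhood of $0$, and let $u\in\PSH(W)$. If $\sigma(u,\vph)\ge1$ and
$u\le\vph$ on $\partial W$, then $u\le\vph$ on $W$.
\end{lemma}

\begin{proof}
Subtracting a constant from both functions, assume $\vph\le0$ on
$\overline W$. Let $0<s<1$. Then $u\le s\vph$ near $0$ and on $\partial W$,
hence on $W$ by maximality. Let $s\to1$.
\end{proof}

In particular, let $u\le0$ on a ball $B\Subset U$ about $0$, and put
$m=\inf_{\partial B}\vph$. The lemma gives $u\le t(\vph-m)$ on $B$ for every
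real $t$ with $0<t\le\sigma(u,\vph)$. Hence $\sigma(u,\vph)$ is finite, and
\begin{equation}\label{eq:type}
u\preceq\sigma(u,\vph)\,\vph\quad\text{for every psh germ }u.
\end{equation}

\subsection{Green functions}

For a weight $\vph$ and a bounded domain $\Omega\ni0$, put
$$G_\vph=\bigl(\sup\{v\in\PSH(\Omega):\ v\le0,\ v\preceq\vph\}\bigr)^*.$$
Unless stated otherwise, $\Omega=D$. By the definition, $G_{t\vph}=tG_\vph$
for $t>0$, the relation $\vph\preceq\vph'$ implies $G_\vph\le G_{\vph'}$, and
trivial weights have $G_\vph=0$. The next lemma goes back to \cite{Za,R06}.

\begin{lemma}\label{lem:green}
{\rm(a)} We have $\vph\preceq G_\vph$. The function $G_\vph$ is bounded
outside each neighborhood of $0$, and it tends to $0$ at $\partial\Omega$ if
$\Omega$ is hyperconvex.

{\rm(b)} If $\vph$ is a maximal weight, then $G_\vph\sim\vph$.

{\rm(c)} If $G_\vph\sim\vph$, then $G_\vph$ is maximal on
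$\Omega\setminus\{0\}$.
\end{lemma}

\begin{proof}
(a) Let $g$ be the classical pluricomplex Green function of $\Omega$ with
pole at $0$ \cite{Kl}. It is negative and psh, $g-\log|z|$ is bounded, and
$g\to0$ at $\partial\Omega$ in the hyperconvex case. Choose a small $r$, then
$b$, then $r'<r$, so that $g>b+1$ near $|z|=r$ and $g<b-1$ near $|z|=r'$. Let
$A>0$ bound $|\vph|$ near the shell $r'\le|z|\le r$. The function
$$v=\begin{cases}\vph+Ab,&|z|\le r',\\
\max\{\vph+Ab,\,Ag\},&r'<|z|<r,\\ Ag,&|z|\ge r,\end{cases}$$
is psh on $\Omega$, and it is negative by the maximum principle. So
$v\le G_\vph\le0$, which gives (a).

(b) With $B\subset\Omega$ and $m$ as above, each competitor is at most
$\vph-m$ on $B$. So is $G_\vph$.

(c) Let $W\Subset\Omega\setminus\{0\}$, $u\in\PSH(W)$, and $u\le G_\vph$ on
$\partial W$. Replacing $G_\vph$ by $\max\{u,G_\vph\}$ on $W$ gives a
competitor. Hence $u\le G_\vph$ on $W$.
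\end{proof}

\subsection{Multiplier ideals and Demailly's approximations}

Let $u$ be psh on a bounded pseudoconvex domain $\omega\ni0$. The multiplier
ideal $\cJ(u)\subset\cO_0$ consists of the germs $f$ with $|f|e^{-u}$ square
integrable near $0$. The approximants are
$$\Df_ku=\frac1k\sup\Bigl\{\log|f|:\ f\in\cO(\omega),\
\int_\omega|f|^2e^{-2ku}\,dV<1\Bigr\}.$$
Demailly's theorem \cite{D92} provides a constant $C$ such that
\begin{equation}\label{eq:dem}
u(z)-\frac Ck\le\Df_ku(z)\le\sup_{|\zeta-z|<r}u(\zeta)+\frac1k\log\frac C{r^n},
\qquad 0<r<\operatorname{dist}(z,\partial\omega).
\end{equation}
Moreover, by \cite{D92,Na},
\begin{equation}\label{eq:nadel}
\Df_ku\sim k^{-1}\log|\cJ(ku)|.
\end{equation}
Thus $u\preceq\Df_ku$, and the singularity of $\Df_ku$ is analytic and does
not depend on $\omega$.

\section{Asymptotically analytic singularities}

The following estimate is a form of the tameness of analytic weights
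\cite[Lemmas 5.9, 5.10]{BFJ}. The idea of adapting the radius in
\eqref{eq:dem} to the weight is also used in \cite[Lemma~6.4]{R13}.

\begin{lemma}\label{lem:key}
If $\vph$ is an analytic weight, $u\preceq\vph$, and $0<t<1$, then
$\Df_ku\preceq t\vph$ for all large $k$.
\end{lemma}

\begin{proof}
This is clear for trivial $\vph$, so let $\vph\sim c\log|F|$ with $F(0)=0$.
For $z\ne0$ near $0$, take $r=|F(z)|$ in \eqref{eq:dem}. If $L$ is a
Lipschitz constant of $F$, then $|F(\zeta)|\le(1+L)|F(z)|$ for
$|\zeta-z|<r$. Hence $\Df_ku\preceq(c-n/k)\log|F|$.
\end{proof}

Put $\vph=(1-\epsilon)\psi_\epsilon$ and $t=(1-\epsilon)/(1+\epsilon)$ in the
definition. We see that $\psi$ is asymptotically analytic if and only if for
each $t\in(0,1)$ there is an analytic weight $\vph$ with
\begin{equation}\label{eq:aa}
\psi\preceq\vph\preceq t\psi.
\end{equation}
From now on we abbreviate $G=G_\psi$ and $G_k=G_{\Df_k\psi}$. Since
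$\psi\preceq\Df_k\psi$, we always have $G\le G_k$.

\begin{proof}[Proof of Theorem A]
(i)$\Rightarrow$(iii). Let $s=\sigma(u,\psi)$. As $u\preceq\Df_ku$, we have
$0\le\sigma(\Df_ku,\psi)\le s$, so we may assume $s>0$. Take $t$ and $\vph$
as in \eqref{eq:aa}. Then $u\preceq s\psi\preceq s\vph$ by \eqref{eq:type},
and Lemma~\ref{lem:key} gives $\Df_ku\preceq ts\vph\preceq t^2s\psi$ for
large $k$. Hence $\liminf_k\sigma(\Df_ku,\psi)\ge t^2s$. Let $t\to1$.

(iii)$\Rightarrow$(ii). The numbers $t_k=\sigma(\Df_k\psi,\psi)$ tend to $1$.
By \eqref{eq:type}, $\Df_k\psi\preceq t_k\psi$, so $G\le G_k\le t_kG$. That
is, $t_k\le G_k/G\le1$ on $D\setminus\{0\}$.

(ii)$\Rightarrow$(i). For $t\in(0,1)$ and large $k$,
Lemma~\ref{lem:green}(a),(b) gives
$\psi\preceq\Df_k\psi\preceq G_k\le tG\sim t\psi$. This is \eqref{eq:aa} with
$\vph=\Df_k\psi$.
\end{proof}

\section{Green functions of Demailly's approximants}

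\subsection{Analytic weights and divisorial valuations}

Let $\mu:Y\to U$ be a proper modification of a neighborhood of $0$, with $Y$
normal, and let $E\subset\mu^{-1}(0)$ be a prime divisor. Denote by $E^\circ$
the set of points of $E$ at which $Y$ and $\mu^{-1}(0)$ are smooth. The
associated {\it divisorial valuation} is the generic Lelong number
$$\cR_E(u)=\inf\{\nu(u\circ\mu,p):\ p\in E^\circ\}.$$
(Requiring $Y$ to be smooth gives the same valuations, since a
desingularization does not alter $Y$ at general points of $E$.) This number
is finite and positively homogeneous in $u$. The relation $u\preceq v$
implies $\cR_E(u)\ge\cR_E(v)$, and
$\cR_E(\log|F|)=\min_i\ord_E(F_i\circ\mu)$.

Around a point of $E^\circ$, take a chart onto the unit polydisk $\Delta$ in
which $\mu^{-1}(0)=\{y_1=0\}$. The Schwarz lemma for subharmonic functions,
applied in the variable $y_1$, shows that
\begin{equation}\label{eq:chart}
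u\le0\text{ on }\mu(\Delta)\quad\Longrightarrow\quad
u\circ\mu\le\cR_E(u)\log|y_1|\text{ on }\Delta.
\end{equation}
A first consequence is the following well-known estimate; see \cite{BFJ}.

\begin{lemma}\label{lem:val}
$\cR_E(\Df_ku)\to\cR_E(u)$ for every psh germ $u$.
\end{lemma}

\begin{proof}
Let the Jacobian $J$ of $\mu$ vanish to order $a$ along $E$, and let
$f\in\cJ(ku)$. By \eqref{eq:chart} and a change of variables,
$|f\circ\mu|\,|J|\,|y_1|^{-k\cR_E(u)}$ is square integrable near the center
of $\Delta$. So $\ord_E(f\circ\mu)+a>k\cR_E(u)-1$. By \eqref{eq:nadel} and
$u\preceq\Df_ku$, this gives
$\cR_E(u)-(a+1)/k\le\cR_E(\Df_ku)\le\cR_E(u)$.
\end{proof}

We recall two classical facts. First, if $F$ vanishes only at $0$, its
{\it normalized blow-up} is a proper modification $\mu:Y\to U$, biholomorphic
over $U\setminus\{0\}$, such that $Y$ is normal and the components of
$F\circ\mu$ generate a locally principal ideal \cite{LT}. Second, a psh
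function defined off a nowhere dense analytic subset $S$ of a normal space
has a psh extension if it is locally bounded above near $S$, or if
$\operatorname{codim}S\ge2$ \cite{GR}.

Part (a) below is the psh version of Rees's valuation theorem, for which see
\cite{LT}. It is proved with a log resolution in \cite[\S6.2]{R13};
normalized blow-ups are used to compare psh singularities in \cite{DH,H}.
Part (b) is contained in \cite{RS}.

\begin{lemma}\label{lem:rees}
Let $\vph$ be a nontrivial analytic weight.

{\rm(a)} There are finitely many divisorial valuations $\cR$, each with
$\cR(\vph)>0$, such that $u\preceq\vph$ whenever $\cR(u)\ge\cR(\vph)$ for all
of them.

{\rm(b)} On any bounded domain $\Omega\ni0$ we have $G_\vph\sim\vph$. So
$G_\vph$ is a maximal analytic weight on $\Omega$.
\end{lemma}

\begin{proof}
(a) Let $\vph\sim c\log|F|$, and let $\mu$ be the normalized blow-up of $F$.
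We take the valuations of the components $E$ of the compact hypersurface
$Z=\mu^{-1}(0)$. Near a point of $Z$ we have
$\vph\circ\mu=c\log|h|+O(1)$, where $h$ is holomorphic with zero set $Z$. In
particular, $\cR_E(\vph)=c\ord_Eh>0$.

Suppose $\cR_E(u)\ge\cR_E(\vph)$ for all $E$. The function
$u\circ\mu-c\log|h|$ is psh off $Z$. By \eqref{eq:chart} it is locally
bounded above near each $E^\circ$, so it extends across these sets. The rest
of $Z$ has codimension at least $2$ in $Y$, by normality, so the function
extends there too. It is therefore locally bounded above. Since $\mu$ is
proper, $u\preceq\vph$.

(b) In a chart with $\mu(\Delta)\subset\Omega$, every competitor $v$ for
$G_\vph$ satisfies $v\circ\mu\le\cR_E(\vph)\log|y_1|$ by \eqref{eq:chart}.
The bound passes to $G_\vph\circ\mu$, because $\mu$ is biholomorphic off $Z$.
So $\cR_E(G_\vph)\ge\cR_E(\vph)$ for all $E$. Now apply (a) and
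Lemma~\ref{lem:green}.
\end{proof}

\subsection{General weights}

The singularities of the approximants need not be monotone in $k$
\cite{Kim}. Lemma~\ref{lem:key} shows that they are monotone up to factors
close to $1$, which is enough. On compact manifolds, a similar comparison
between sequences of approximants is used by Demailly \cite{D15} and Cao
\cite{Cao}.

\begin{proposition}\label{prop:lim}
Let $\psi$ be any weight, take the Green functions on any bounded domain
$\Omega\ni0$, and put $\tG=\inf_kG_k\ge G$.

{\rm(a)} $G_k\to\tG$ pointwise, and $\tG\le G_\vph$ for every analytic weight
$\vph\succeq\psi$.

{\rm(b)} There are numbers $c_j\nearrow1$ and indices $k_j$ such that
$c_jG_{k_j}\searrow\tG$. In particular, $\tG$ is psh.

{\rm(c)} $\lim_k\tau(\Df_k\psi)=\sup_k\tau(\Df_k\psi)=\tau(\tG)$.
\end{proposition}

\begin{proof}
(a) Let $0<t<1$. If $\vph\succeq\psi$ is analytic, Lemma~\ref{lem:key} gives
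$G_k\le tG_\vph$ for large $k$; hence $\tG\le G_\vph$. The choice
$\vph=\Df_m\psi$ gives
\begin{equation}\label{eq:almost}
G_k\le tG_m\quad\text{for all }k\ge k(m,t).
\end{equation}
So $\limsup_kG_k\le\inf_mG_m$.

(b) Put $c_j=j/(j+1)$ and $k_1=1$. By \eqref{eq:almost}, we can choose
$k_{j+1}>k_j$ with $G_{k_{j+1}}\le(c_j/c_{j+1})G_{k_j}$. Then $c_jG_{k_j}$
decreases, and its limit is $\tG$ by (a).

(c) Put $\tau_k=\tau(\Df_k\psi)$. By Lemma~\ref{lem:rees}(b), (M1) and (M2),
we have $(dd^cG_k)^n=\tau_k\delta_0$. By \eqref{eq:almost} and (M2),
$\tau_k\ge t^n\tau_m$ for large $k$, so $\tau_k\to\sup_m\tau_m$. By (b) and
(M2), $(dd^c\tG)^n=\lim_jc_j^n\tau_{k_j}\delta_0$.
\end{proof}

\noindent{\it Remark.} The existence of the limit in (c) is known as a
consequence of subadditivity; see \cite{M} and \cite[\S4.4]{H}.

\subsection{Inf-analytic weights}

\begin{proof}[Proof of Theorem B]
Recall that $G\sim\psi$ and $G\le\tG$. Condition (ii) says that $\tG=G$.

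(i)$\Rightarrow$(ii). Let $\vph_j$ be maximal analytic weights on $U$
decreasing to $\psi$. Fix a small ball $B\Subset U\cap D$ about $0$, and put
$m=\inf_{\partial B}\psi$. By Proposition~\ref{prop:lim}(a),
$\tG\le G_{\vph_j}\sim\vph_j$. Also $\tG+m\le\psi\le\vph_j$ on $\partial B$.
Lemma~\ref{lem:schwarz} gives $\tG+m\le\vph_j$ on $B$. Letting $j\to\infty$,
we get $\tG\preceq\psi$, so $\tG\le G$.

(ii)$\Rightarrow$(iv). Collect the valuations given by
Lemma~\ref{lem:rees}(a) for all the nontrivial weights $\Df_k\psi$. They form
a countable family $\{\cR_i\}$, which is nonempty because $\tG=G\ne0$. Since
$\psi\preceq\Df_k\psi$, each $\cR_i(\psi)$ is positive, and we put
$s_i=1/\cR_i(\psi)$.

By \eqref{eq:type}, $\sigma(u,\psi)\le\inf_is_i\cR_i(u)$. For the opposite
inequality we may assume, by homogeneity, that the infimum equals $1$. Then
$\cR_i(u)\ge\cR_i(\psi)\ge\cR_i(\Df_k\psi)$ for all $i$ and $k$, so
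$u\preceq\Df_k\psi$ for all $k$. The weight $w=\max\{u,\psi\}$ thus satisfies
$G_w\le G_k$ for all $k$, and
$$u\le w\preceq G_w\le\tG=G\sim\psi.$$
Hence $\sigma(u,\psi)\ge1$.

(iv)$\Rightarrow$(i). Let $\psi$ be a maximal weight on $U$. Take a ball
$B\Subset U$ about $0$ and a number $b<\inf_{\partial B}\psi$. Let $\Omega$
be the component of $\{z\in B:\psi(z)<b\}$ containing $0$, so that
$\psi\ge b$ on $\partial\Omega$. In this step the Green functions are those
of $\Omega$; thus $\psi-b\le G\le\tG$.

As $\tG\le G_k\sim\Df_k\psi$, Lemma~\ref{lem:val} gives
$\cR_i(\tG)\ge\cR_i(\psi)$ for all $i$. Applying (iv) to $\tG$ and to $\psi$,
we obtain
$$\sigma(\tG,\psi)=\inf_is_i\cR_i(\tG)\ge\inf_is_i\cR_i(\psi)
=\sigma(\psi,\psi)=1.$$
Since $\tG\le0\le\psi-b$ on $\partial\Omega$, Lemma~\ref{lem:schwarz} gives
$\tG\le\psi-b$, and so $\tG=\psi-b$. By Proposition~\ref{prop:lim}(b), the
functions $c_jG_{k_j}+b$ decrease to $\psi$. For large $j$ they are
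nontrivial, hence maximal analytic weights on $\Omega$ by
Lemma~\ref{lem:rees}(b).

(ii)$\Leftrightarrow$(iii). We return to $D$. By
Proposition~\ref{prop:lim}(c), condition (iii) says that $\tau(\tG)=\tau(G)$,
so it follows from (ii). The converse is a case of the domination principle
\cite[Lemma~6.3]{R06}, and we prove it by the usual perturbation argument.
Choose $A$ with $\rho=|z|^2-A\le-1$ on $D$, and put
$$w=\max\{G,\ \tG+\epsilon\rho\},\qquad\epsilon>0.$$
Then $w\le\tG$, and $w=G$ near $\partial D$. Since $G$ is maximal off $0$,
(M1) and (M2) give
$$\int_D(dd^cw)^n=\int_D(dd^cG)^n=\tau(G)=\tau(\tG)\le\tau(w).$$
So $(dd^cw)^n=0$ off $0$. On the set
$\{\tG+\epsilon\rho>G\}\setminus\{0\}$, however, (M1) gives
$(dd^cw)^n\ge\epsilon^n(dd^c\rho)^n$. This set therefore has zero volume.
Letting $\epsilon\to0$, we get $\tG\le G$ almost everywhere, hence
everywhere.

Finally, suppose (ii) holds. By Proposition~\ref{prop:lim},
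$\tau(\Df_k\psi)\to\tau(\psi)$ and $G_k\to G$ pointwise. Psh functions lie in
$L^p_{loc}$ for all $p<\infty$, and $G$ is bounded away from the origin, so
$G\in L^p(D)$. Since $G\le G_k\le0$, dominated convergence gives $G_k\to G$
in $L^p(D)$ for every $p<\infty$.
\end{proof}

\section{Asymptotic multiplier ideals}

Put $h_k=k^{-1}G_{\fra_k}$ and $H_k=k^{-1}G_{\frj_k}$. By \eqref{eq:type},
$\fra_k=\{f:\log|f|\preceq k\psi\}$. Hence $h_k\le h_{km}\le G$, and the
sequence $h_{j!}$ increases to $\sup_kh_k$.

By definition, $\frj_k$ is the largest of the ideals
$\cJ(\frac kp\log|\fra_p|)$, $p\ge1$. All of them lie in $\cJ(k\psi)$. So
\eqref{eq:dem} and \eqref{eq:nadel} give
$p^{-1}\log|\fra_p|\preceq k^{-1}\log|\frj_k|\preceq\Df_k\psi$ for all $p$
and $k$, whence
\begin{equation}\label{eq:upper}
h_k\le G_{\fra_\bullet}\le H_k\le G_k.
\end{equation}
If a weight $\vph\sim c\log|F|$ satisfies $\vph\preceq\psi$, then $\fra_k$
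contains the $\lceil ck\rceil$-th powers of the components of $F$. Therefore
\begin{equation}\label{eq:lower}
\Bigl(1+\frac1{ck}\Bigr)G_\vph\le h_k,\qquad\text{and so}\quad
G_\vph\le G_{\fra_\bullet}.
\end{equation}

It remains to transfer increasing approximations between $\psi$ and $G$. One
lemma does this in both directions.

\begin{lemma}\label{lem:sup}
Let $\chi\le0$ be a maximal weight on a bounded hyperconvex domain $\Omega$,
bounded outside each neighborhood of $0$. Suppose that analytic weights
$\vph_j$ increase on a fixed neighborhood of $0$, and that
$(\sup_j\vph_j)^*\sim\chi$. Then there are maximal analytic weights
$P_j\le G_{\vph_j}$ on $\Omega$ that increase to $\chi$ almost everywhere.
Here the Green functions are those of $\Omega$.
\end{lemma}

\begin{proof}
Let $P_j$ be the largest psh minorant of $\min\{\chi,G_{\vph_j}\}$. These
functions increase with $j$. By Lemma~\ref{lem:green}(b),
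$G_{\vph_j}\le G_\chi\le\chi+C$ on $\Omega$ for some $C\ge0$. Hence
\begin{equation}\label{eq:P}
G_{\vph_j}-C\le P_j\le G_{\vph_j},\qquad\chi+G_{\vph_1}\le P_j\le\chi.
\end{equation}
In particular, $P_j\sim\vph_j$. If $W\Subset\Omega\setminus\{0\}$ and
$u\in\PSH(W)$ satisfies $u\le P_j$ on $\partial W$, then
$u\le\min\{\chi,G_{\vph_j}\}$ on $W$, because both functions are maximal.
Gluing as in Lemma~\ref{lem:green}(c), we get $u\le P_j$ on $W$. So $P_j$ is
a maximal weight on $\Omega$, and by (M1) so is $P=(\sup_jP_j)^*\le\chi$.

Since $\vph_1\le\vph_j\le(\sup_i\vph_i)^*$, the constants in the proof of
Lemma~\ref{lem:green}(a) can be chosen independently of $j$. Thus
$P_j\ge\vph_j-C'$ on a fixed ball, with $C'$ independent of $j$, and so
$\chi\preceq P$. For $\epsilon>0$, \eqref{eq:P} gives $\chi-\epsilon\le P$
outside a compact subset of $\Omega$. By Lemma~\ref{lem:schwarz}, this holds
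on all of $\Omega$. Hence $P=\chi$.
\end{proof}

\begin{proof}[Proof of Theorem C]
(i) Let analytic weights $\vph_j$ increase to $\psi$ almost everywhere near
$0$. Lemma~\ref{lem:sup} with $\chi=G$ on $D$, together with
\eqref{eq:lower}, gives
$G\le(\sup_jG_{\vph_j})^*\le G_{\fra_\bullet}\le G$. Conversely, if
$G_{\fra_\bullet}=G$, apply the lemma with $\vph_j=h_{j!}$ and with
$\chi=\psi$ on a small ball.

(ii) In view of (i), we may assume $G_{\fra_\bullet}=G$. Then
$G\le H_k\le G_k$ by \eqref{eq:upper}. The first inequality shows that the
analytic weight $k^{-1}\log|\frj_k|\sim H_k$ is $\succeq\psi$, so
$\tG\le H_k$ by Proposition~\ref{prop:lim}(a). With the second inequality,
this gives $G_{\frj_\bullet}=\tG$. By Theorem~B, $\tG=G$ if and only if
$\psi$ is inf-analytic.

(iii) Take $t$ and $\vph$ as in \eqref{eq:aa}. Applying \eqref{eq:lower} to
$\vph/t\preceq\psi$, we get $h_k\ge t^{-2}G_\vph\ge t^{-2}G$ for large $k$.
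By \eqref{eq:upper} and Theorem~A, for large $k$,
$$t^{-2}G\le h_k\le H_k\le G_k\le tG.$$
Hence $1\le G_{\fra_k}/G_{\frj_k}\le t^{-3}$ on $D\setminus\{0\}$. Since
$t\in(0,1)$ is arbitrary, the ratios tend to $1$ uniformly.
\end{proof}

\end{document}
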